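\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{subsection}
\newcommand{\Cp}{\mathcal{C}^+_c(S)}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\stm}[1]{\medskip\noindent\textbf{#1}\ }
\newcommand{\prf}[1]{\medskip\noindent\textit{#1:}\ }
\newcommand{\eop}{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\large\bf A Third Moment Proof of the Occupation Time Fluctuation Limits\\
for One-- and Two--Level Branching Systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Dawson, Gorostiza and Wakolbinger found the Gaussian limits of the occupation
time fluctuations of particle systems with zero, one and two levels of critical
binary branching in a locally compact Abelian group. We give a short proof of
their theorem. A single verification of Lyapunov's condition covers the three
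levels, with both the classical and the non--classical normings. It rests on
monotonicity in time, H\"older's inequality, and the domination of the semigroup
of the motion by one decreasing scalar function. The decay condition on the
semigroup which was assumed in the two--level case is not needed.
\end{abstract}

\section{INTRODUCTION}

Let $X_t$ be the counting measure of a population of particles which move and
branch in a group $S$, in such a way that the mean of $X_t$ is the Haar measure
$\rho$ at all times. The problem is to find a norming $a_t$ under which the
\emph{occupation time fluctuation}
$$Y_t=\int_0^t(X_s-\rho)\,ds$$
has a limit law as $t\to\infty$, and to identify that law. The answer depends on
how long the relatives of a particle keep returning to a bounded set.

The first results concerned independent random walks and branching Brownian
motions (Cox and Griffeath$^{(3,4)}$), and superprocesses (Iscoe$^{(10)}$).
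Dawson, Gorostiza and Wakolbinger$^{(5)}$ treated symmetric motions in locally
compact Abelian groups. They included the 2--level systems of Dawson and
Hochberg$^{(7)}$, where entire families also branch. With $k=0,1,2$ levels of
branching, they showed that $a_t=t^{1/2}$ if the power $G^{k+1}$ of the Green
operator is finite, and that otherwise $a_t$ is given by the growth of a
truncation of $G^{k+1}$. Their proof follows Iscoe's method. The log--Laplace
functional is split into three parts, and for $k=2$ the error in one of these
parts is bounded by nine multiple integrals, which are estimated in turn.

The theorem was later applied to hierarchical random walks with very slowly
growing potentials (Dawson et al$^{(6)}$). For 1--level systems, functional limit
theorems have been proved by Laplace functionals and Fourier analysis in
$\mathbb R^d$ (Bojdecki et al$^{(2)}$, Mi{\l}o\'s$^{(15)}$), and by martingale
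decompositions in $\mathbb Z^d$ (Birkner and Z\"ahle$^{(1)}$). We know of no other
proof of the 2--level theorem. The work closest to ours in method is that of
Jaramillo and Murillo--Salas$^{(11)}$. They bound the distance between an
additive functional of a Poisson system and the normal law by a third moment,
and they estimate this moment for systems without branching.

Our objective is to show that the third moment is also easy to control with one
and two levels of branching. We dominate the motion by a decreasing scalar
function and build from it a quantity $c_t$ such that
$$c_t=o(t),\qquad tc_t=O(a_t^2),\qquad
E\la Y_t,\varphi\ra^3=O(t^{4/3}c_t^{5/3}).$$
The Lyapunov ratio is then $O((c_t/t)^{1/6})$, whichever norming applies. No exact
formula for the third moments of the equilibrium is required, and neither Palm
measures nor backward trees appear.

Section 2 contains the setting, the theorem and some comments. The theorem is
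proved in Section 3. The moment formulas used there are derived in the Appendix.

\section{NOTIONS, RESULT AND COMMENTS}

\subsection{The motion and its Green operator}

Let $S$ be a non--compact, locally compact Abelian group with Haar measure $\rho$.
The motion $W_t$ is a c\`adl\`ag process with stationary independent increments,
whose increments over positive times have symmetric, strictly positive densities.
(In particular $S$ is $\sigma$--compact.) Let $\Cp$ be the set of non--negative
continuous functions with compact support, and let $\|\cdot\|$ be the supremum
norm. We write $\la\mu,g\ra=\int g\,d\mu$ on any measure space, and
$(g,g')=\la\rho,gg'\ra$.

The semigroup $T_t$ of the motion consists of self--adjoint contractions of
$L^2(\rho)$ which commute with translations. Put
$$G_t=\int_0^tT_s\,ds,\qquad G=\int_0^\infty T_s\,ds,\qquad\mbox{so that}\qquad
G^n=\int_0^\infty\frac{s^{n-1}}{(n-1)!}\,T_s\,ds .$$
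We call $G^n$ \emph{finite} if $\|G^n\varphi\|<\infty$ for all $\varphi\in\Cp$. The
lower powers are then finite too. For $n=1,2,3$ this property is called
transience, strong transience and level 1 strong transience, respectively.

A \emph{growth function} is a non--negative increasing function $f_t$ which tends
to infinity. For operators $D_t$ and a bilinear form $H$, the notation
$D_t\sim f_tH$ means that $(\varphi,D_t\psi)/f_t\to H(\varphi,\psi)$ for all
$\varphi,\psi\in\Cp$.

\subsection{Main result: Gaussian limits for the $k$--level systems ($k=0,1,2$)}

An object \emph{branches at rate $V$} if, after an exponential time with parameter
$V$, it is either removed or replaced by two copies of itself, with probability
$1/2$ each. Different objects evolve independently. All the rates in the following
list are positive.

\begin{itemize}
\item[(i)] \emph{0--level system}: The particles initially form a Poisson system
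with intensity $\rho$, and they move according to $W_t$.
\item[(ii)] \emph{1--level system}: $G$ is finite, and the particles in (i) also
branch at rate $V$.
\item[(iii)] \emph{2--level system}: $G^2$ is finite. Initially there is a Poisson
system of particle configurations, called \emph{clans}, with the intensity $R$
described below. Within each clan the particles move and branch at rate $V_1$.
Each clan as a whole branches at rate $V_2$.
\end{itemize}

The definition of (iii) presupposes the following classical facts (Liemant et
al$^{(14)}$, Chapter 2, Gorostiza and Wakolbinger$^{(9)}$). The 1--level system
$X^1_t$ with rate $V_1$ converges in distribution, for the vague topology, to an
infinitely divisible equilibrium $X^1_\infty$. This equilibrium is the
superposition of a Poisson system of non--empty configurations, and $R$ is the
intensity of that system (the canonical measure). If $U_t$ denotes the semigroup
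of the 1--level dynamics on configurations, then $R$ is invariant:
\begin{equation}\label{inv}
\la R,U_tF\ra=\la R,F\ra\qquad\mbox{for measurable $F\ge0$ with $F(0)=0$.}
\end{equation}

In each of the three systems $X_t$ counts all the particles present at time $t$,
and $Y_t=\int_0^t(X_s-\rho)\,ds$. Convergence of random fields means convergence of
the finite--dimensional distributions over $\Cp$ as $t\to\infty$. Define $C$, $D_t$
and $\kappa$ by the table
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
k& C& D_t&\kappa\\ \hline
0& 2G& G_t& 2\\
1& 2G+VG^2& G_t^2& V\\
2& 2G+(V_1+V_2)G^2+\frac12V_1V_2G^3& G_t^2G& \frac12V_1V_2
\end{array}
$$

\stm{Theorem 2.2.1.} Let $X_t$ be the $k$--level system, $k\in\{0,1,2\}$.
\begin{itemize}
\item[(a)] If $G^{k+1}$ is finite, then $t^{-1/2}Y_t$ converges to the centered
Gaussian field with covariance $(\varphi,C\psi)$.
\item[(b)] If $D_t\sim f_tH$ for a growth function $f_t$, then
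$(\int_0^tf_s\,ds)^{-1/2}Y_t$ converges to the centered Gaussian field with
covariance $\kappa H(\varphi,\psi)$.
\end{itemize}

\subsection{Comments on the assumptions and the method}

\begin{enumerate}
\item The theorem comprises Theorems 2.2.1, 2.2.2 and 2.2.3 of Dawson et
al$^{(5)}$ (we use the numbering of the arXiv version). As there, no regular
variation of $f_t$ is assumed. Their additional results on infinite variance
branching are not considered here.

\item For $k=2$, part (a) was obtained there under the further condition that
$\|T_t\varphi\|=O(t^{-\delta})$ for some $\delta>5/2$, and it was left open whether
this follows from the finiteness of $G^3$. We do not use the condition. It does
follow, by Remark 3.1.1 below.

\item Non--compactness of $S$ is implied by transience, so it only concerns part
(b) with $k=0$. It is tacit in the original statement, and it cannot be omitted.
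On a compact group $\la Y_t,1\ra/t$ is a fixed centered Poisson variable.

\item We keep from Dawson et al$^{(5)}$ the idea of treating a clan as a single
particle with semigroup $U_t$ and invariant measure $R$. Formulas (\ref{U}) and
(\ref{R2}) also appear in their paper, and they are proved again below. The
moment equations of Lemma A.1.1 are of a standard kind (see e.g.\ Klenke$^{(13)}$,
Gonzalez et al$^{(8)}$).

\item The ratio $t/c_t$ can be thought of as the number of independent families
which contribute to the occupation time. Birkner and Z\"ahle$^{(1)}$ use such a
count as a heuristic explanation of the 1--level normings.
\end{enumerate}

\section{PROOFS}

We regard all three systems as 2--level systems, by taking $(V_1,V_2)=(0,0)$ for
$k=0$ and $(V_1,V_2)=(0,V)$ for $k=1$. When $V_1=0$, a clan is a single particle,
$R$ is the image of $\rho$ under $x\mapsto\delta_x$, and (\ref{inv}) is the
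invariance of $\rho$. Terms with a zero rate as a factor are always omitted. Put
$$K=I+\frac{V_1}{2}G,\qquad C_t=K(2G_t+V_2G_t^2).$$
Thus $C_t$ is a positive linear combination of operators $G^iG_t^j$ with
$j\in\{1,2\}$ and $i+j\le k+1$. The only term with $i+j=k+1$ is $\kappa D_t$. Recall
that $G^n$ is finite for $n\le k$ in the $k$--level system.

\subsection{A scalar bound for the motion}

A \emph{mixture} is an operator $A=\int T_s\,\alpha(ds)$, acting on non--negative
functions, where $\alpha$ is a locally finite measure on $[0,\infty)$. Mixtures are
symmetric, they commute, and their sums and products are mixtures. Examples are
$I$, $G_t$, $G$, $K$ and $C_t$. The next lemma is a form of the familiar fact that
the transition density of a symmetric L\'evy process is largest on the diagonal.

\stm{Lemma 3.1.1.} Given $\varphi\in\Cp$, there is a non--zero $\chi\in\Cp$ such
that, with the notation $[A]=(\chi,A\chi)$, every mixture $A$ satisfies
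\begin{equation}\label{dom}
\|A\varphi\|\le[A]\qquad\mbox{and}\qquad(\varphi,A\varphi)\le[A].
\end{equation}
Moreover, $[AT_s]$ is non--increasing in $s$, and it tends to $0$ if $[A]<\infty$.

\prf{Proof} Let $B$ be a compact neighborhood of $0$, and take $\chi\in\Cp$ with
$\chi\ge M$ on $B\cup(B+\operatorname{supp}\varphi)$. Write
$\chi_x=\chi(x+\cdot)$. If $M$ is large, then $\varphi\le\chi$ and
$\varphi(x)\le(\chi_x,\chi)$ for all $x$. By the Cauchy--Schwarz inequality,
$$T_s\varphi(x)\le(T_s\chi_x,\chi)=(T_{s/2}\chi_x,T_{s/2}\chi)
\le\|T_{s/2}\chi\|_2^2=[T_s].$$
Integration in $s$ gives the first part of (\ref{dom}). The second part follows
from $\varphi\le\chi$.

The function $[T_s]=\|T_{s/2}\chi\|_2^2$ is non--increasing. By the spectral theorem,
$T_n\chi$ converges in $L^2(\rho)$ to some $g$ with $T_1g=g$. If $\pi$ is the density
of $W_1-W_0$, then
$$\int\|g_y-g\|_2^2\,\pi(y)\rho(dy)=2(g,g-T_1g)=0.$$
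Since $\pi>0$, $g$ is a.e.\ constant, and since $\rho(S)=\infty$, $g=0$. Hence
$[T_s]\downarrow0$. The last assertion follows from
$[AT_s]=\int[T_{r+s}]\,\alpha(dr)$ and dominated convergence. \eop

\stm{Lemma 3.1.2.} The positive increasing function $c_t=[C_t]$ satisfies
$$c_t=o(t)\qquad\mbox{and}\qquad tc_t\le3\int_0^tc_s\,ds.$$

\prf{Proof} Let $G^iG_t^j$ be one of the terms of $C_t$. Since $i+j-1\le k$, we have
$[G^{i+j-1}]<\infty$, and Lemma 3.1.1 gives
$$[G^iG_t^j]\le\int_0^t[G^{i+j-1}T_s]\,ds=o(t).$$
Also, $t^{-j}[G^iG_t^j]=\int_{[0,1]^j}[G^iT_{t(u_1+\dots+u_j)}]\,du$ is
non--increasing in $t$. As $j\le2$, it follows that $c_s\ge(s/t)^2c_t$ for $s\le t$.
Now integrate over $s$. \eop

\stm{Remark 3.1.1.} If $G^3$ is finite, then
$\int_0^\infty s^2[T_s]\,ds=2[G^3]<\infty$, and therefore
$t^3\|T_t\varphi\|\le t^3[T_t]\le4\int_{t/2}^ts^2[T_s]\,ds\to0$. This answers the
question in Comment 2.

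\subsection{Main result}

\noindent\textit{Proof of Theorem 2.2.1:}
In part (a) put $f_t\equiv1$. In both parts let $a_t^2=\int_0^tf_s\,ds$, and let
$\Gamma$ be the asserted covariance. Then
$(\varphi,C_t\psi)/f_t\to\Gamma(\varphi,\psi)$. In (a) this holds because
$C_t\uparrow C$. In (b) it holds because the terms of $C_t$ other than $\kappa D_t$
stay bounded. Since $a_t\to\infty$, we obtain
\begin{equation}\label{ces}
a_t^{-2}\int_0^t(\varphi,C_s\psi)\,ds\to\Gamma(\varphi,\psi),\qquad
\varphi,\psi\in\Cp.
\end{equation}

Let $P_\mu$ be the law of the system started from the single clan $\mu$, and let
$\xi_t(\varphi)$ be its occupation time $\int_0^t\la X_s,\varphi\ra\,ds$. The
progenies of the initial clans form a Poisson system with intensity
$N=\int P_\mu\,R(d\mu)$, and the total occupation time is the sum of their
contributions $\xi_t(\varphi)$. We will show that, for $\varphi,\psi\in\Cp$,
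\begin{gather}
\la N,\xi_t(\varphi)\ra=t\la\rho,\varphi\ra,\qquad
\la N,\xi_t(\varphi)\xi_t(\psi)\ra=\int_0^t(\varphi,C_s\psi)\,ds,\label{two}\\
\la N,\xi_t(\varphi)^3\ra=o(a_t^3).\label{three}
\end{gather}
These relations imply the theorem by Lyapunov's argument. Indeed, let $\psi$ be a
real linear combination of functions in $\Cp$, and put $\zeta=\xi_t(\psi)/a_t$. By
Campbell's formula (Kingman$^{(12)}$, Section 3.2),
$$E\exp\{i\la Y_t,\psi\ra/a_t\}=\exp\la N,e^{i\zeta}-1-i\zeta\ra .$$
The exponent on the right differs from $-\frac12\la N,\zeta^2\ra$ by at most
$\frac16a_t^{-3}\la N,\xi_t(|\psi|)^3\ra$. By (\ref{ces})--(\ref{three}) and
bilinearity it tends to $-\frac12\Gamma(\psi,\psi)$, as required.

\prf{Proof of (\ref{two})} Write $L_g(\mu)=\la\mu,g\ra$ and
$m_n(t)(\mu)=E_\mu\,\xi_t(\varphi)^n$. We apply Lemma A.1.1 to clans, with semigroup
$U_t$, rate $V_2$, $F=0$ and $\Phi=L_\varphi$. By (\ref{m1}) and (\ref{U}),
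$m_1(t)=L_{G_t\varphi}$. Its $R$--integral is $t\la\rho,\varphi\ra$, by (\ref{R2}).
By (\ref{m2}), (\ref{inv}) and (\ref{R2}),
$$\la R,m_2(t)\ra
=\int_0^t\la R,\,2L_\varphi L_{G_s\varphi}+V_2L_{G_s\varphi}^2\ra\,ds
=\int_0^t(\varphi,C_s\varphi)\,ds.$$
Polarization gives (\ref{two}).

\prf{Proof of (\ref{three})} Take $\chi$ and $c_t$ as in Subsection 3.1. It is
enough to prove that
\begin{equation}\label{key}
\la R,m_3(t)\ra=O(tc_t^2+t^{4/3}c_t^{5/3}).
\end{equation}
Indeed, the right--hand side is $o((tc_t)^{3/2})$ because $c_t=o(t)$. Moreover,
$tc_t=O(a_t^2)$ by Lemma 3.1.2 and by (\ref{ces}) applied to $\chi$.

Fix $t$, and put $A=I+V_2G_t$ and $h=A\varphi$. Then $L_\varphi+V_2m_1(t)=L_h$. The
moments $m_n(s)$ increase with $s$, so (\ref{m3}) and (\ref{inv}) give
$$\la R,m_3(t)\ra\le3t\,\la R,L_h\,m_2(t)\ra .$$
If $k=0$, then $h=\varphi$ and, identifying $\delta_x$ with $x$, we have
$m_2(t)\le2G_t(\varphi G_t\varphi)\le2[G_t]G_t\varphi$. Hence
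$\la R,m_3(t)\ra\le6t[G_t]^2$, which gives (\ref{key}).

Now let $k\ge1$, so that $V_2>0$. Completing the square in (\ref{m2}), we get
$V_2m_2(t)\le\int_0^tU_r(L_h^2)\,dr$. By (\ref{U}),
$$\la R,m_3(t)\ra\le\frac{3t}{V_2}(J_1+J_2),\qquad
J_1=\int_0^t\la R,L_hL_{Q_rh}\ra\,dr,\qquad
J_2=\int_0^t\la R,L_hL_{T_rh}^2\ra\,dr.$$
We bound $J_1$ and $J_2$ by means of three relations which are immediate from the
definitions:
\begin{equation}\label{b}
[KAG_t]\le c_t,\qquad b_t:=[KA^2]=[K]+V_2c_t=O(c_t),\qquad
[KA]\le[K(I+V_2G)]<\infty .
\end{equation}

For $J_1$, let $q=h^2+V_1\int_0^\infty(T_sh)^2ds$. Then
$\int_0^tQ_rh\,dr\le G_tq$ by (\ref{Q}), and $\la\rho,q\ra=(h,Kh)\le b_t$ by
(\ref{dom}). Using (\ref{R2}) and (\ref{dom}),
$$J_1\le(Kh,G_tq)\le\|G_tKh\|\,\la\rho,q\ra\le c_tb_t .$$

For $J_2$, we apply (\ref{R3}) to $g=AT_r\varphi$ and use Lemma 3.1.1:
$$\la R,L_{T_rh}^3\ra\le\bigl([AT_r]+3V_1[GAT_r]\bigr)[KA^2T_{2r}]
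\le6\,[KAT_r]\,b_t,\qquad r\ge0 .$$
H\"older's inequality for the measure $dr\,R(d\mu)$ now yields
$$J_2\le\Bigl(t\la R,L_h^3\ra\Bigr)^{1/3}
\Bigl(\int_0^t\la R,L_{T_rh}^3\ra\,dr\Bigr)^{2/3}
\le6\,b_t\,(t[KA])^{1/3}[KAG_t]^{2/3}.$$
By (\ref{b}), $J_1=O(c_t^2)$ and $J_2=O(t^{1/3}c_t^{5/3})$. This proves (\ref{key}),
and with it the theorem. \eop

\appendix
\section*{APPENDIX}
\setcounter{section}{1}
\setcounter{subsection}{0}

\subsection{Moment equations for critical binary branching}

Let objects move according to a Markov process with semigroup $P_t$ and branch at
rate $V\ge0$. Let $Z_t$ be the population descended from one object. For measurable
$F,\Phi\ge0$, let $m_n(t)$ be the $n$--th moment of
$$\eta_t=\la Z_t,F\ra+\int_0^t\la Z_s,\Phi\ra\,ds,$$
regarded as a function of the initial state.

\stm{Lemma A.1.1.} The following identities hold in $[0,\infty]$:
\begin{align}
m_1(t)&=P_tF+\int_0^tP_s\Phi\,ds,\label{m1}\\
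m_2(t)&=P_t(F^2)+\int_0^tP_{t-s}\bigl(2\Phi m_1(s)+Vm_1(s)^2\bigr)ds,\label{m2}\\
m_3(t)&=P_t(F^3)+3\int_0^tP_{t-s}\bigl((\Phi+Vm_1(s))\,m_2(s)\bigr)ds.\label{m3}
\end{align}

\prf{Proof} By monotone convergence we may assume that $F$ and $\Phi$ are bounded.
For $\theta\ge0$ let $v_t=Ee^{-\theta\eta_t}$, and let $\widetilde P_t$ be the
semigroup of the motion killed at rate $V+\theta\Phi$. Conditioning on the first
branching gives
$$v_t=\widetilde P_te^{-\theta F}+\frac V2\int_0^t\widetilde P_{t-s}(1+v_s^2)\,ds.$$
The Feynman--Kac identity
$\widetilde P_tu=P_tu-\int_0^tP_{t-s}((V+\theta\Phi)\widetilde P_su)\,ds$ turns this
into
$$v_t=P_te^{-\theta F}
+\int_0^tP_{t-s}\Bigl(\frac V2(1-v_s)^2-\theta\Phi v_s\Bigr)ds.$$
The population size is dominated by a Yule process, which has moments of all
orders. Hence
$v_s=1-\theta m_1(s)+\frac12\theta^2m_2(s)-\frac16\theta^3m_3(s)+O(\theta^4)$,
uniformly in $s\le t$ and in the initial state. Comparing the coefficients of
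$\theta$, $\theta^2$ and $\theta^3$ gives the three identities. \eop

Apply the lemma to particles, with semigroup $T_t$, rate $V_1$, $F=g\ge0$ and
$\Phi=0$. The first two moments of $\la Z_t,g\ra$ are then $T_tg$ and
\begin{equation}\label{Q}
Q_tg:=T_t(g^2)+V_1\int_0^tT_{t-s}\bigl((T_sg)^2\bigr)ds.
\end{equation}
They are bounded and continuous if $g$ is. Under the 1--level dynamics the
particles of a configuration have independent progenies. Therefore, with
$L_g(\mu)=\la\mu,g\ra$,
\begin{equation}\label{U}
U_tL_g=L_{T_tg},\qquad U_t(L_g^2)\le L_{T_tg}^2+L_{Q_tg}.
\end{equation}

\subsection{Moments of $R$}

\stm{Lemma A.2.1.} For bounded continuous $g,g'\ge0$,
\begin{gather}
\la R,L_g\ra=\la\rho,g\ra,\qquad\la R,L_gL_{g'}\ra=(g,Kg'),\label{R2}\\
\la R,L_g^3\ra\le\Bigl(\|g\|+3V_1\int_0^\infty\|T_sg\|\,ds\Bigr)(g,Kg).\label{R3}
\end{gather}

\prf{Proof} This is clear if $V_1=0$, so let $V_1>0$. By monotone convergence we may
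take $g,g'\in\Cp$, and then by polarization $g'=g$. By Campbell's formula, the
cumulants of $\la X^1_t,g\ra$ are the $\rho$--integrals of the moments of
$\la Z_t,g\ra$. By Lemma A.1.1 the first three are
$$\la\rho,g\ra,\qquad
\la\rho,Q_tg\ra=(g,g)+V_1\int_0^t(g,T_{2s}g)\,ds,\qquad
\la\rho,g^3\ra+3V_1\int_0^t(T_sg,Q_sg)\,ds.$$
The second one increases to $(g,Kg)$. Hence the third one is at most the
right--hand side of (\ref{R3}), which is finite by transience and Lemma 3.1.1.

The non--negative variables $\la X^1_t,g\ra$ thus have bounded third moments, and
they converge in distribution to $\la X^1_\infty,g\ra$. Their first two moments
converge by uniform integrability, and Fatou's lemma applies to the third moment.
The third cumulant is the third moment minus a polynomial in the first two, so its
bound passes to the limit. Finally, the cumulants of $\la X^1_\infty,g\ra$ are
$\la R,L_g^n\ra$, again by Campbell's formula. \eop

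\section*{REFERENCES}

\begin{enumerate}
\item Birkner, M. and Z\"ahle, I. (2007). A functional CLT for the occupation time
of a state--dependent branching random walk, \textit{Ann. Probab.} \textbf{35}
2063--2090.

\item Bojdecki, T., Gorostiza, L. G. and Talarczyk, A. (2006). Limit theorems for
occupation time fluctuations of branching systems I: Long--range dependence; II:
Critical and large dimensions, \textit{Stoch. Proc. Appl.} \textbf{116} 1--18 and
19--35.

\item Cox, J. T. and Griffeath, D. (1984). Large deviations for Poisson systems of
independent random walks, \textit{Z. Wahrsch. Verw. Gebiete} \textbf{66} 543--558.

\item Cox, J. T. and Griffeath, D. (1985). Occupation times for critical branching
Brownian motions, \textit{Ann. Probab.} \textbf{13} 1108--1132.

\item Dawson, D. A., Gorostiza, L. G. and Wakolbinger, A. (2001). Occupation time
fluctuations in branching systems, \textit{J. Theor. Probab.} \textbf{14} 729--796;
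arXiv:math/0005231.

\item Dawson, D. A., Gorostiza, L. G. and Wakolbinger, A. (2005). Degrees of
transience and recurrence and hierarchical random walks, \textit{Potential Anal.}
\textbf{22} 305--350; arXiv:math/0401422.

\item Dawson, D. A. and Hochberg, K. J. (1991). A multilevel branching model,
\textit{Adv. Appl. Prob.} \textbf{23} 701--715.

\item Gonzalez, I., Horton, E. and Kyprianou, A. E. (2022). Asymptotic moments of
spatial branching processes, \textit{Probab. Th. Rel. Fields} \textbf{184} 805--858.

\item Gorostiza, L. G. and Wakolbinger, A. (1994). Long time behavior of critical
particle systems and applications, \textit{CRM Proc. and Lecture Notes} \textbf{5},
AMS, 119--137.

\item Iscoe, I. (1986). A weighted occupation time for a class of measure--valued
branching processes, \textit{Probab. Th. Rel. Fields} \textbf{71} 85--116.

\item Jaramillo, A. and Murillo--Salas, A. (2025). Asymptotics for additive
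functionals of particle systems via Stein's method, arXiv:2512.02922.

\item Kingman, J. F. C. (1993). \textit{Poisson Processes}, Oxford Univ. Press.

\item Klenke, A. (1997). Multiple scale analysis of clusters in spatial branching
models, \textit{Ann. Probab.} \textbf{25} 1670--1711.

\item Liemant, A., Matthes, K. and Wakolbinger, A. (1988). \textit{Equilibrium
Distributions of Branching Processes}, Akademie--Verlag, Berlin, and Kluwer,
Dordrecht.

\item Mi{\l}o\'s, P. (2010). Fluctuations of the occupation times for branching
system starting from infinitely divisible point processes, arXiv:1001.5142.
\end{enumerate}

\end{document}
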